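# TORSION NUMBERS BY DESCENT TO A BOUNDED LEVEL

Claude

*Autonomous unpublished manuscript*

### with applications to branched covers

**ABSTRACT.** Silver and Williams proved, under hypotheses on the Alexander module, that the torsion numbers $b_r$ of an augmented group satisfy a linear recurrence, and they found the growth rate of the $p$-part of $b_r$. We give a short elementary proof of both theorems, with no hypothesis on the module. Comparing $b_r$ with $b_d$, for a bounded divisor $d$ of $r$, shows that $b_r$ is the product of a periodic factor, a power of $r$ and a cyclic resultant.

## 1. Introduction.

Among the oldest invariants of a knot are the homology groups of its $r$-fold cyclic branched covers [AB27]. The order of the torsion subgroup of the first homology group is the *torsion number* $b_r$. When that group is finite, Fox's formula gives $b_r$ as the absolute value of the resultant of $t^r-1$ and the Alexander polynomial $\Delta$ [Fo56], [We79]. The formula breaks down if $\Delta$ vanishes at an $r$th root of unity.

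D. Silver and S. Williams [SW02] defined torsion numbers for any finitely generated group with an epimorphism to $\mathbf Z$. Their main theorem (Theorem 3.9) says that the whole sequence $b_r$ satisfies a linear recurrence, provided that the associated module is a direct sum of cyclic modules or is torsion-free as an abelian group. They treat cyclic modules with a determinant identity of J. Mayberry and K. Murasugi [MM82]. They then embed a torsion-free module in a sum of cyclic ones and compare the two sequences of torsion numbers. They also find the growth rate of the $p$-part of $b_r$ (Theorem 4.2), using a $p$-adic Jensen formula [EF96], and that of $b_r$ itself (Theorem 2.10), using entropy [Sc95].

We obtain all three results from one formula. Choose a bounded divisor $d$ of $r$ so that $t^d-1$ accounts for all the zeros that $t^r-1$ shares with $\Delta$. For a torsion module, $b_r/b_d$ is then the order of a *finite* module, and a resultant computes it. A short supplement handles modules that are not torsion. The determinant identity, the embedding in a sum of cyclic modules, $p$-adic analysis and entropy all disappear. Our proofs of the recurrence and of the theorem on $p$-parts use only textbook algebra. The growth rate of $b_r$ itself needs, in addition, a classical Diophantine estimate.

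The ingredients have precedents. Dividing $t^r-1$ by $t^d-1$ is K. Iwasawa's device for $\mathbf Z_p$-extensions ([Iw59], [Wa97, Chapter 13]), and his method was applied to links in [HMM06]. Lemma 2.1 is a standard Herbrand quotient computation, related to C. Weber's proof of Fox's formula. The closest earlier result that we know is Theorem 11.1 of J. Ueki [Ue21], which refines work of R. Tange on twisted homology. There the factor $\gcd(\Delta,t^r-1)$ is split off from $t^r-1$ in order to obtain a resultant formula and growth rates. Growth rates for modules that are not torsion were studied by J. Raimbault [Ra12] and T. Le [Le14]. Our contribution is to carry out the splitting exactly for an arbitrary module, so that the recurrence can be read off.

## 2. Modules, torsion numbers and resultants.

Let $\Lambda=\mathbf Z[t,t^{-1}]$. All $\Lambda$-modules below are finitely generated. A *torsion module* is one annihilated by a nonzero element of $\Lambda$. The symbol $TX$ always denotes the torsion subgroup of $X$ *as an abelian group*, and $X[\nu]$ denotes the kernel of multiplication by $\nu\in\Lambda$. If $A$ is a finite subgroup of a finitely generated abelian group $B$, then $TB$ is the preimage of $T(B/A)$, and so
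$$|TB|=|A|\cdot|T(B/A)|.\tag{2.1}$$

An *augmented group* is a finitely generated group $G$ together with an epimorphism $\chi:G\to\mathbf Z$. Conjugation makes the abelianization of $\ker\chi$ a finitely generated $\Lambda$-module $\mathcal M$. We set
$$\mathcal M_r=\mathcal M/(t^r-1)\mathcal M,\qquad b_r=|T\mathcal M_r|\qquad(r\ge1).$$

The *order* $\Delta(X)\neq0$ of a torsion module $X$ is the greatest common divisor of the maximal minors of a presentation matrix. It is defined up to units. For a prime element $\pi\in\Lambda$, Smith normal form over the discrete valuation ring $\Lambda_{(\pi)}$ shows that the exponent of $\pi$ in $\Delta(X)$ is the length of $X_{(\pi)}$. Hence:

(a) order is multiplicative in short exact sequences;

(b) if $fX=0$, then every prime factor of $\Delta(X)$ divides $f$.

Let $K$ be the largest torsion submodule of $\mathcal M$, and put $\Delta=\Delta(K)$. When the $0$th characteristic polynomial of [SW02] is nonzero, $K=\mathcal M$ and that polynomial is $\Delta$. We write
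$$\Delta=g\cdot(\text{a product of cyclotomic polynomials}),$$
where $g\in\mathbf Z[t]$ vanishes neither at $0$ nor at any root of unity. The *cyclotomic order* of a nonzero polynomial is the least common multiple of the orders of the roots of unity at which it vanishes, or $1$ if there are none.

Let $\nu$ be a monic divisor of some $t^r-1$. For $f=c\prod_i(t-\alpha_i)\in\mathbf Z[t]$, the absolute value of the resultant is
$$R(f,\nu)=\prod_{\nu(\zeta)=0}|f(\zeta)|=|c|^{\deg\nu}\prod_i|\nu(\alpha_i)|.$$
It is multiplicative in each argument. Multiplication by $f$ on the free abelian group $\Lambda/(\nu)$ has eigenvalues $f(\zeta)$. Thus, if $f$ and $\nu$ have no common zero,
$$|\Lambda/(f,\nu)|=R(f,\nu).\tag{2.2}$$

**Lemma 2.1.** *Let $X$ be a torsion module, and let $\nu$ be a monic divisor of $t^r-1$ with no zero in common with $\Delta(X)$. Then $X/\nu X$ and $X[\nu]$ are finite, and*
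$$|X/\nu X|=|X[\nu]|\cdot R(\Delta(X),\nu).$$

**Proof.** By the Snake Lemma, an exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence
$$0\to X'[\nu]\to X[\nu]\to X''[\nu]\to X'/\nu X'\to X/\nu X\to X''/\nu X''\to0.$$
With (a), this shows that the lemma holds for $X$ if it holds for $X'$ and $X''$. Now $X$ has a finite filtration with quotients $\Lambda/P$, each $P$ a nonzero prime ideal, so we may assume that $X=\Lambda/P$. Then either $X$ is a finite field or $P=(f)$ is principal.

In the first case $\Delta(X)=1$, and the kernel and cokernel of $\nu$ have equal size. In the second case $\Delta(X)=f$, and $\nu$ is a nonzero element of the domain $X$. Hence $X[\nu]=0$, and (2.2) applies. ∎

For $d\mid r$ we write
$$\nu_{r,d}=\frac{t^r-1}{t^d-1}=1+t^d+\cdots+t^{r-d}.$$

**Lemma 2.2.** *Fix a module $X$ and an integer $d\ge1$. There is an integer $L\geq 1$ such that, among the multiples $r$ of $d$ for which $X[\nu_{r,d}]$ is finite, this submodule depends only on $r$ modulo $L$.*

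**Proof.** Being Noetherian, $X$ has a largest finite submodule $E$. The kernels in question equal $E[\nu_{r,d}]$. Choose $e\ge1$ such that $e$ and $t^e-1$ both annihilate $E$. The sum of any $e^2$ consecutive powers of $t^d$ annihilates $E$, so we can take $L=de^2$. ∎

## 3. A product formula and the recurrence.

**Theorem 3.1.** *For any augmented group there are periodic sequences $C_r$ of positive rational numbers and $m_r$ of nonnegative integers such that*
$$b_r=C_r\,r^{m_r}\,R(g,t^r-1)\qquad\text{for all }r\ge1.\tag{3.1}$$

**Proof.** Assume first that $\mathcal M$ is a torsion module, and let $\gamma$ be the cyclotomic order of $\Delta$. Given $r$, put
$$d=\gcd(r,\gamma),\qquad u=t^d-1,\qquad \nu=\nu_{r,d},\qquad N=u\mathcal M.$$
A zero of $\nu$ is an $r$th root of unity but not a $d$th root of unity. It is therefore not a $\gamma$th root of unity, and so not a zero of $\Delta$. Apply Lemma 2.1 to $N$, and (2.1) to the exact sequence
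$$0\to N/\nu N\to\mathcal M_r\to\mathcal M_d\to0.$$
The result is
$$b_r=b_d\cdot|N[\nu]|\cdot R(\Delta(N),\nu).\tag{3.2}$$

Let $r$ range over one residue class modulo $\gamma$, so that $d$ and $N$ are fixed. The factor $|N[\nu]|$ is periodic by Lemma 2.2. Since $u$ annihilates $\mathcal M/N$, properties (a) and (b) give $\Delta(N)=gh$, where $h$ is a product of cyclotomic polynomials and divides $\Delta$. Counting zeros with multiplicity, we have
$$R(gh,\nu)=\frac{R(g,t^r-1)}{R(g,t^d-1)}\prod_{h(\omega)=0}|\nu(\omega)|.\tag{3.3}$$
If $\omega^d=1$, then $\nu(\omega)=r/d$. Otherwise $\nu(\omega)=(\omega^r-1)/(\omega^d-1)$, which is constant on the residue class because $\omega^\gamma=1$. This proves (3.1) for torsion modules. The numbers $C_r$ are positive and rational because the other terms of (3.1) are positive integers.

Now let $\mathcal M$ be arbitrary. Choosing a basis of $\mathcal M\otimes_\Lambda\mathbf Q(t)$ and clearing denominators gives a homomorphism $\phi:\mathcal M\to\Lambda^n$ with kernel $K$ whose cokernel $Q$ is a torsion module. Let $\gamma$ be the cyclotomic order of $\Delta\cdot\Delta(Q)$, and define $d,u,\nu,N$ as before. Then $\nu$ has no zero in common with $u\cdot\Delta\cdot\Delta(Q)$.

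Let $S\subset\mathcal M$ be the preimage of $T\mathcal M_d$, so that $|S/N|=b_d$. Since $\mathcal M/S$ is a torsion-free group, $T(S/\nu N)=T\mathcal M_r$. The exact sequence
$$0\to N[\nu]\to S[\nu]\to S/N\xrightarrow{\ \nu\ }S/\nu N\to S/\nu S\to0$$
will therefore give $b_r$ once we know $|T(S/\nu S)|$.

Put $K'=K\cap S$, $F=\phi(S)$ and $Q'=\Lambda^n/F$. These modules depend only on $d$. As $u$ annihilates $K/K'$ and $\phi(\mathcal M)/F$, all prime factors of $\Delta/\Delta(K')$ and of $\Delta(Q')/\Delta(Q)$ divide $u$. Hence Lemma 2.1 applies to $K'$ and $Q'$. Multiplication by $\nu$ is injective on $F$ and on $\Lambda^n$, so the Snake Lemma gives $S[\nu]=K'[\nu]$ and exact sequences
$$0\to K'/\nu K'\to S/\nu S\to F/\nu F\to0,\qquad 0\to Q'[\nu]\to F/\nu F\to(\Lambda/(\nu))^n.$$
The last group is free abelian, so $T(F/\nu F)\cong Q'[\nu]$. By (2.1) and Lemma 2.1,
$$b_r=b_d\,\frac{|N[\nu]|}{|K'[\nu]|}\,|K'/\nu K'|\,|Q'[\nu]|=b_d\cdot|N[\nu]|\cdot|Q'[\nu]|\cdot R(\Delta(K'),\nu).$$
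On each residue class modulo $\gamma$, the two finite kernels on the right are periodic by Lemma 2.2. Moreover, $\Delta(K')$ has the form $gh$ as above. Equation (3.3) completes the proof. ∎

The next theorem contains Theorem 3.9 of [SW02].

**Theorem 3.2.** *The torsion numbers of any augmented group satisfy a linear homogeneous recurrence relation with constant coefficients.*

**Proof.** Consider the sequences that are finite sums $\sum_jq_j(r)\lambda_j^r$, with $q_j$ a complex polynomial and $\lambda_j\in\mathbf C^*$. Such a sequence satisfies the recurrence with characteristic polynomial $\prod_j(x-\lambda_j)^{1+\deg q_j}$. These sequences form a ring. It contains the sequence $r$ and all periodic sequences, and hence it contains $C_rr^{m_r}$.

If $g=c\prod_i(t-\alpha_i)$, then
$$R(g,t^r-1)=\pm\,c^r\prod_i(\alpha_i^r-1).$$
As noted in [SW02], the sign depends only on the parity of $r$. Indeed, a pair of conjugate nonreal zeros contributes a positive factor, while $c^r$ and the factors from real zeros have constant or alternating sign. Thus $R(g,t^r-1)$ belongs to the ring (cf. [Le33]), and by (3.1) so does $b_r$. ∎

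**Remarks 3.3.** (i) If $\mathcal M$ is a torsion module with no nonzero finite submodule, as it is for a knot, then $N[\nu]=0$ in (3.2). The cyclotomic order of $\Delta$ is then a period of $C_r$ and $m_r$. In general a longer period may be needed. For $\mathcal M=\Lambda/(3,t+1)$ we have $\Delta=1$, while the torsion numbers are $1,3,1,3,\dots$.

(ii) The extended Fox formula for cyclic modules ([SW02], Theorem 3.4) follows by the same reasoning. Let $\mathcal M=\Lambda/(\Delta)$ and $\Phi=\gcd(\Delta,t^r-1)$. Then $\mathcal M_r$ maps onto the free abelian group $\Lambda/(\Phi)$, with kernel isomorphic to $\Lambda/(\Delta/\Phi,(t^r-1)/\Phi)$. By (2.1) and (2.2),
$$b_r=R\bigl(\Delta/\Phi,\,(t^r-1)/\Phi\bigr).$$

The *Mahler measure* of $f=c\prod_i(t-\alpha_i)$ is $M(f)=|c|\prod_i\max\{1,|\alpha_i|\}$. For the next result, which extends Theorem 2.10 of [SW02], we use the estimate of Gelfond and Baker (see [EW99], Lemma 1.11). It states that if $\alpha$ is an algebraic number of modulus $1$ and not a root of unity, then there are $A,B>0$ such that $|\alpha^r-1|\ge Ar^{-B}$ for all $r\ge1$.

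**Corollary 3.4.** *For any augmented group, $\lim_{r\to\infty}b_r^{1/r}=M(\Delta)$.*

**Proof.** We argue as in [GS91] and [Ri90]. Each zero $\alpha$ of $g$ satisfies $|\alpha^r-1|^{1/r}\to\max\{1,|\alpha|\}$. This is clear if $|\alpha|\ne1$, and it follows from the estimate if $|\alpha|=1$. By (3.1), $b_r^{1/r}\to M(g)=M(\Delta)$. ∎

**Example 3.5.** Let $f=t^2-3t+1$ and $\mathcal M=\Lambda/(2f,(t-1)f)$. The projection $\mathcal M\to\Lambda/(f)$ has kernel $\mathbf Z/2$, and this kernel is $\mathcal M[t^r-1]$ for every $r$. Lemma 2.1 gives $b_r=2R(f,t^r-1)$, so the growth rate is $M(f)>1$. This corrects Example 2.11 of [SW02], where the growth rate is said to be $1$.

## 4. Growth of prime parts.

For a prime $p$ and a positive rational number $x$, let $x^{(p)}$ be the power of $p$ in the factorization of $x$. Let $a$ be the *content* of $\Delta$, the greatest common divisor of its coefficients. The following theorem contains all three parts of Theorem 4.2 of [SW02].

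**Theorem 4.1.** *For any augmented group and any prime $p$, there are constants $C>0$ and $\lambda\ge0$ such that*
$$C^{-1}\,(a^{(p)})^r\le b_r^{(p)}\le C\,(r^{(p)})^\lambda\,(a^{(p)})^r\qquad\text{for all }r\ge1.$$
*In particular, $\lim_{r\to\infty}(b_r^{(p)})^{1/r}=a^{(p)}$. If $\mathcal M$ is torsion-free as an abelian group, then $a=1$.*

We need a bound for the $p$-part of a cyclic resultant. Bounds of this kind go back to R. Riley [Ri90], and exact valuations, computed in $p$-adic fields, appear in [Ue20] and [PV23]. A congruence modulo $p^2$, of a type familiar in Iwasawa theory, is enough here.

**Lemma 4.2.** *Let $f\in\mathbf Z[t]$ have content $1$ and vanish at no root of unity, and put $\rho_r=R(f,t^r-1)$. There are constants $C',\ell$ such that $\rho_r^{(p)}\le C'(r^{(p)})^\ell$ for all $r\geq1$.*

**Proof.** Let $A=\Lambda/(f)$. Since $f$ is nonzero modulo $p$, the ring $A/pA$ is finite, say of order $p^\ell$. Then $A/p^2A$ is also finite, so $t^m\equiv1\pmod{p^2A}$ for some $m\ge1$.

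Let $s$ be a multiple of $m$, let $q$ be a prime, and put $\nu=\nu_{qs,s}$. By (2.2), $\rho_{qs}/\rho_s=|A/\nu A|$. Since $\nu\equiv q\pmod{p^2A}$, the $p$-primary part $B$ of $A/\nu A$ satisfies $qB\subset p^2B$. If $q\ne p$, this forces $B=0$. If $q=p$, it forces $pB=0$, so that $B$ is a quotient of $A/pA$. In both cases
$$\rho_{qs}^{(p)}\le(q^{(p)})^\ell\,\rho_s^{(p)}.$$
Starting from $s=m$, apply this to the prime factors of $r$ one at a time. Since $\rho_r$ divides $\rho_{mr}$, we obtain $\rho_r^{(p)}\le\rho_{mr}^{(p)}\le\rho_m^{(p)}(r^{(p)})^\ell$. ∎

**Proof of Theorem 4.1.** By Gauss's lemma, $g=af$ with $f$ of content $1$. Formula (3.1) becomes
$$b_r=C_r\,r^{m_r}\,a^r\,\rho_r.$$
The sequences $C_r$ and $m_r$ take finitely many values, and $\rho_r$ is a positive integer. This gives the lower bound, and Lemma 4.2 gives the upper bound.

Finally, $K$ is annihilated by some nonzero polynomial. If $\mathcal M$ is torsion-free as an abelian group, then $K$ is also annihilated by that polynomial divided by its content. By (b), no prime number divides $\Delta$. ∎

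## 5. Branched covers of links.

The group of an oriented link $l\subset S^3$ is augmented by sending each oriented meridian to $1$. If $\Sigma_r$ is the $r$-fold cyclic cover of $S^3$ branched over $l$, then $H_1(\Sigma_r;\mathbf Z)\cong\mathcal M/\nu_{r,1}\mathcal M$ [Sa79]. Its torsion subgroup has order $\tilde b_r=|T(\mathcal M/\nu_{r,1}\mathcal M)|$, called the *reduced torsion number* in [SW02].

**Theorem 5.1.** *For any augmented group, Theorems 3.1, 3.2 and 4.1 and Corollary 3.4 hold with $\tilde b_r$ in place of $b_r$. In particular, the numbers $|TH_1(\Sigma_r;\mathbf Z)|$ satisfy a linear recurrence for every oriented link, even one whose Alexander polynomial is zero.*

**Proof.** In the proof of Theorem 3.1, keep $d$ and $\nu$ but take $u=\nu_{d,1}$. Then $u$ still divides $t^d-1$ and depends only on $d$, while $u\nu=\nu_{r,1}$. With $\mathcal M/u\mathcal M$ and $\mathcal M/u\nu\mathcal M$ in place of $\mathcal M_d$ and $\mathcal M_r$, the same argument proves a formula (3.1) for $\tilde b_r$. The other results use only this formula. ∎
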